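\documentclass[fleqn,preprint,3p,a4paper]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{booktabs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathbb H}
\newcommand{\JJ}{\mathbb J}
\newcommand{\RR}{\mathcal R}
\newcommand{\da}{{\downarrow}}
\newcommand{\ua}{{\uparrow}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\begin{frontmatter}

\title{Sobriety, well-filteredness and Scott products of meet-continuous dcpos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all implications among sobriety, well-filteredness, coherence and the Scott product equality for countable meet-continuous dcpos. Exactly eleven of the sixteen combinations occur; the other five are impossible for every dcpo. One step is a proof that the finite-word dcpo of Xu and Ji is sober, which settles two questions they left open. Another is an embedding of each countable dcpo into a countable meet-continuous dcpo that preserves and reflects well-filteredness. We then consider meet-continuous dcpos in which bounded pairs have meets. The countable ones are well-filtered and satisfy the product equality, but need not be sober. The core-compact ones are sober, so Jia's question, whose general answer is negative, has an affirmative answer for semilattices. Finally, every meet-continuous $L$-dcpo is well-filtered.
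\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}
The Scott space of a dcpo $P$ may or may not be sober, well-filtered or coherent, and it may or may not satisfy the \emph{square equality}
\[
 \sigma(P\times P)=\sigma(P)\times\sigma(P).
\]
Two implications always hold: sobriety gives well-filteredness, and the last three properties together give sobriety. Countable meet-continuous complete lattices have all four properties~\cite{XJlat}. Answering questions of Xu~\cite{Xu}, Xu and Ji~\cite{XJ} showed that this fails for countable meet-continuous dcpos. Their row-tail dcpo $\RR$ is well-filtered and not sober. Their finite-word dcpo $\HH$ is coherent and well-filtered and violates the square equality. They asked whether $\Sigma\HH$ is sober, and whether sobriety implies the square equality in this class.

We answer these questions and show that the two general implications are the only ones that hold in the class (Theorem~\ref{thm:class}). Section~\ref{sec:word} proves that $\Sigma\HH$ is sober, by reducing a separation problem to a choice of disjoint intervals. Section~\ref{sec:embed} embeds every countable dcpo, as a saturated subspace, in a countable meet-continuous dcpo. This gives two further examples. One is coherent and well-filtered but not sober. The other is coherent and satisfies the product equality for all finite powers, but is not even well-filtered.

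Section~\ref{sec:local} contains the positive results. They concern meet-continuous dcpos in which every bounded pair has a meet, a class containing the meet-continuous semilattices and the meet-continuous $L$-dcpos. Its countable members are well-filtered and satisfy the product equality. The equality was known for $L$-dcpos~\cite[Theorem~3.4]{Xu}, and the semilattice case was left unresolved in~\cite[Section~6]{Xu}. Its core-compact members are sober. Jia~\cite[Question~4.5.8]{Jia} asked whether all core-compact meet-continuous dcpos are sober. This was proved for $L$-dcpos in~\cite[Corollary~5.4]{XJ}, and under local compactness by He~\cite{HeMC}; a counterexample to the general statement is due to Chen (see the account in~\cite{HeLC}). We also prove that meet-continuous $L$-dcpos are well-filtered, a property that~\cite[Proposition~5.6]{XJ} reduced to boundedness of Rudin sets.

Several ingredients come from earlier work. The embedding builds on the word order and the amalgamation argument of~\cite[Section~4]{XJ}. Lemma~\ref{lem:diag} adapts an argument of He~\cite[Lemma~3.4]{HeWF}, and Lemma~\ref{lem:ub} is the common-upper-bound method of Lawson and Xu~\cite{LX}. Lemma~\ref{lem:stab} is a form of the isolation lemma of~\cite[Lemma~3.1]{XJlat} and~\cite[Lemma~6.1]{Xu}. Section~\ref{sec:final} assembles the classification and records two open questions.

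\section{Preliminaries and dense diagonals}\label{sec:prelim}
We use the terminology of~\cite{GHK}. Topological words applied to a dcpo $P$ refer to its Scott space $\Sigma P=(P,\sigma(P))$, and $\N=\{0,1,2,\ldots\}$. A dcpo is \emph{meet-continuous}~\cite{KLL} if
\[
 x\le\sup D~\Longrightarrow~x\in\cl(\da x\cap\da D)
\]
for all points $x$ and directed sets $D$. If the meets $x\wedge d$, $d\in D$, exist, the conclusion says that their supremum is $x$. A \emph{semilattice} will mean a dcpo with binary meets.

A space is \emph{coherent} if its compact saturated sets are closed under binary intersections. It is \emph{well-filtered} if a closed set that meets every member of a filtered family of compact saturated sets also meets their intersection. It is \emph{core-compact} if its open sets form a continuous lattice.

A nonempty Scott closed set is a dcpo whose Scott topology is the subspace topology. A subset of $P\times Q$ is Scott closed exactly when all its sections are. In a countable poset, every directed set contains a cofinal increasing sequence. We also use the following results.
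\begin{enumerate}[\rm (A)]
\item Let $\mathcal K$ be a filtered family of compact saturated sets. Each closed set meeting all members of $\mathcal K$ contains a minimal closed set with this property, called a \emph{closed Rudin set} for $\mathcal K$. A dcpo is well-filtered if and only if all its closed Rudin sets are principal ideals~\cite[Lemma~2.1 and its proof]{XJ}.
\item A well-filtered dcpo is coherent if and only if $\ua x\cap\ua y$ is compact for all $x,y$~\cite[Lemma~3.1]{JJL}.
\item Call a family $\mathcal D$ of directed sets a \emph{test family} if an upper set $U$ is Scott open as soon as it meets every $D\in\mathcal D$ with $\sup D\in U$. If $P$ and $Q$ have countable test families, then $\sigma(P\times Q)=\sigma(P)\times\sigma(Q)$; see~\cite[Proposition~2.4(2)]{Xu} and~\cite[Lemma~4.1]{MXLZ}.
\item A core-compact dcpo satisfies the square equality~\cite[Theorem~II-4.13]{GHK}.
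\end{enumerate}
In (C), the sets $D\times\{q\}$ and $\{p\}\times D'$, with $D,D'$ in the given families, form a test family for $P\times Q$. For countable dcpos the equality therefore extends to finite products. Note also that the ideals of any dcpo form a test family.

We say that a nonempty Scott closed set $A\subseteq P$ has a \emph{dense diagonal} if every Scott closed subset of $P\times P$ containing $\{(a,a):a\in A\}$ contains $A\times A$.

\begin{lemma}\label{lem:diag}
Every closed Rudin set has a dense diagonal. Under the square equality, so does every irreducible closed set.
\end{lemma}
\begin{proof}
Let $A$ be a closed Rudin set for $\mathcal K$, and let $C$ be Scott closed and contain the diagonal of $A$. The sets $C_x=\{y\in A:(x,y)\in C\}$ are closed and decrease as $x$ increases. For $K\in\mathcal K$, consider the lower set
\[
 A_K=\{x\in A:C_x\cap K\ne\emptyset\}.
\]
If $D\subseteq A_K$ is directed, compactness gives $y\in K\cap\bigcap_{d\in D}C_d$, and then $y\in C_{\sup D}$. So $A_K$ is closed. It contains $A\cap K$, which meets every member of $\mathcal K$, and minimality gives $A_K=A$. Thus for each $x\in A$ the set $C_x$ meets every member of $\mathcal K$, whence $C_x=A$.

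If $A$ is irreducible, every open rectangle meeting $A\times A$ meets the diagonal of $A$. This gives the second assertion.
\end{proof}

Let $\mathrm{UB}_A$ be the set of pairs that have a common upper bound in $A$.

\begin{lemma}\label{lem:ub}
If $A$ has a dense diagonal and $\mathrm{UB}_A$ is Scott closed, then $A$ is a principal ideal. In particular, a coherent well-filtered dcpo satisfying the square equality is sober.
\end{lemma}
\begin{proof}
We have $A\times A\subseteq\mathrm{UB}_A$, so $A$ is directed and contains its supremum. Now let $P$ be coherent and well-filtered and $A$ closed. For directed $D\subseteq\mathrm{UB}_A$, the sets $\ua x\cap\ua y$ with $(x,y)\in D$ form a filtered family of compact saturated sets meeting $A$. Their intersection meets $A$, so $\sup D\in\mathrm{UB}_A$. Apply Lemma~\ref{lem:diag}.
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $(m_n)$ be a sequence in a dcpo, and let $E$ be the set of elements lying below infinitely many terms. Every cluster point of $(m_n)$ belongs to $\cl E$.
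\end{lemma}
\begin{proof}
Put $Z_j=\cl E\cup\bigcup_{n\ge j}\da m_n$. If a directed subset of $Z_j$ has a member $d\notin\cl E$, its members above $d$ lie in finitely many of the sets $\da m_n$, $n\ge j$. Hence $Z_j$ is closed. A cluster point lies in every $Z_j$, and $\bigcap_jZ_j=\cl E$.
\end{proof}

\section{Sobriety of the finite-word dcpo}\label{sec:word}
\subsection{Words over a forest}
A \emph{forest} is a countable poset $(T,\preceq)$ whose principal ideals are finite chains. Its elements are called \emph{letters}. Let $\HH(T)$ be the set of finite words over $T$. We put $u_1\cdots u_n\le v_1\cdots v_m$ if there is a \emph{matching} $1\le i_1<\cdots<i_m\le n$ with $u_{i_j}\preceq v_j$ for all $j$. Words of equal length are thus compared coordinatewise.

A \emph{standard chain} is a sequence of words of one length in which each coordinate is constant or strictly increasing. Every directed set contains a cofinal standard chain, and the supremum of a standard chain is obtained by deleting its strictly increasing coordinates. This is~\cite[Lemma~4.2]{XJ}, whose proof applies to any forest.

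The dcpo $\HH$ is $\HH(T)$ for the forest of nonempty finite strings of natural numbers under the prefix order. It is countable, meet-continuous and coherent, and it violates the square equality~\cite[Theorem~4.1 and Proposition~4.9]{XJ}.

\begin{theorem}\label{thm:H}
Let $u,v\in\HH$ and $O\in\sigma(\HH)$ satisfy $\ua u\cap\ua v\subseteq O$. Then $u$ and $v$ have Scott open neighbourhoods $U$ and $V$ with $U\cap V\subseteq O$. Consequently $\Sigma\HH$ is sober.
\end{theorem}
The first assertion says that $\Sigma\HH$ is weakly Hausdorff in the sense of Keimel and Lawson~\cite{KL}. We fix $u$, $v$ and $O$ for the rest of the section.

\subsection{Slots}
All intervals in this section are nonempty intervals of natural numbers. The next lemma rests on the earliest-finish rule for interval scheduling.

\begin{lemma}\label{lem:greedy}
Let $[a_i,b_i)$, $i\in S$, be finitely many intervals. For each $i$, let $\mathcal I_i$ be a family of pairwise disjoint subintervals of $[a_i,b_i)$ with
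\[
 |\mathcal I_i|\ge|\{j\in S:a_j<b_i\}|.
\]
Then one can choose a member of each $\mathcal I_i$ so that the chosen intervals are pairwise disjoint.
\end{lemma}
\begin{proof}
Use induction on $|S|$. Each family is nonempty, since $a_i<b_i$. Among all members of all families take one, $[m,n)\in\mathcal I_j$, with least right endpoint, and choose it for $j$. Remove $j$ from $S$, and remove from the other families all members meeting $[m,n)$. Any such member contains $n-1$, so each $\mathcal I_i$ loses at most one. If it loses one, then $a_j\le n-1<b_i$, and the required lower bound also drops by one. The induction hypothesis applies.
\end{proof}

For a letter $s$, let $\|s\|$ be its length plus the sum of its entries. Let $W_n$ be the finite set of words having at most $n$ letters, each with $\|s\|\le n$. Call $[m,n)$ a \emph{slot} of $s$ if there is a letter $r\preceq s$ with $\|r\|\le n$ such that, for all words $x,y$,
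\begin{equation}\label{eq:slot}
 xy\in O\cap W_m~\Longrightarrow~xry\in O.
\end{equation}
In this case $xry\in W_n$. A slot of $s$ is also a slot of every extension of $s$.

\begin{lemma}\label{lem:slots}
Let $(s^k)$ be a strictly increasing sequence of letters, and let $a,q\in\N$. Some interval $[a,b)$ contains $q$ pairwise disjoint slots of $s^k$ for all large $k$.
\end{lemma}
\begin{proof}
Fix $m$. There are finitely many pairs $x,y$ with $xy\in O\cap W_m$, and $\sup_kxs^ky=xy$ for each of them. Since $O$ is open, some $r=s^k$ satisfies~\eqref{eq:slot}. So for a suitable $n>m$, the interval $[m,n)$ is a slot of this and all later terms. Start with $m=a$ and repeat from the right endpoint.
\end{proof}

\subsection{Separating neighbourhoods}
Choose $N$ with $u,v\in W_N$. Let $S$ be a set of positions in a word $w$. A \emph{schedule} for $S$ assigns to each $i\in S$ an interval $[a_i,b_i)$, with $a_i\ge N$, that contains at least
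\[
 N+|\{j\in S:a_j<b_i\}|
\]
pairwise disjoint slots of $w_i$. Write $w|_I$ for the subword at a set $I$ of positions. Define
\[
 U=\{w:\text{for some }I,\ u\le w|_I\text{ and the positions outside }I\text{ have a schedule}\},
\]
and define $V$ in the same way from $v$. Then $u\in U$ and $v\in V$.

\begin{lemma}\label{lem:Uopen}
The sets $U$ and $V$ are Scott open.
\end{lemma}
\begin{proof}
Passing to a larger word deletes some letters and extends the others. Restricting $I$ and the schedule to the surviving positions shows that $U$ is an upper set.

Let $(w^k)$ be a standard chain of length $\ell$ with supremum $w\in U$. Identify its constant positions with the positions of $w$, and keep the set $I$ and the schedule of $w$. Treat the other positions one at a time. By Lemma~\ref{lem:slots}, each can be given an interval that lies to the right of $N$ and of all earlier intervals, and contains $N+\ell$ disjoint slots of its letter for all large $k$. The new intervals do not change the counts for the old ones. Hence $w^k\in U$ for large $k$. The proof for $V$ is the same.
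\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Let $w\in U\cap V$, with position sets $I$ and $J$ and the corresponding two schedules. Note that $|I|,|J|\le N$. For $i\in I\cap J$, the letter $w_i$ extends its matched letters in $u$ and in $v$; let $c_i$ be the longer of the two. The word $c=(c_i)_{i\in I\cap J}$ is an upper bound of $u$ and $v$. Thus $c\in O\cap W_N$.

Let $S$ be the set of positions outside $I\cap J$. Each $i\in S$ has an interval in at least one schedule. If it has two, select one whose left endpoint is the larger. Denote the selected interval by $[a_i^*,b_i^*)$. We claim that it contains at least $|\{j\in S:a_j^*<b_i^*\}|$ disjoint slots of $w_i$. By symmetry, suppose it is the interval $[a_i,b_i)$ of the schedule for the complement of $I$. If $a_j^*<b_i$, then either $j\in I$, or $j\notin I$ and $a_j\le a_j^*<b_i$. So there are at most $N+|\{j\notin I:a_j<b_i\}|$ such $j$, which proves the claim.

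Lemma~\ref{lem:greedy} now provides pairwise disjoint slots in $[N,\infty)$, one for each $w_i$ with $i\in S$. Start from $c$ and go through these slots from left to right. At the slot $[m,n)$ of $w_i$, insert the associated letter $r\preceq w_i$ at the place corresponding to position $i$. Inductively, the word is in $O\cap W_m$ before this step and, by~\eqref{eq:slot}, in $O\cap W_n$ after it. The final word has the length of $w$ and lies below $w$. Hence $w\in O$.

For sobriety, let $A$ be irreducible and closed. If two points of $A$ had no common upper bound in $A$, the first assertion with $O=\HH\setminus A$ would give open sets $U,V$ meeting $A$ with $U\cap V\cap A=\emptyset$. So $A$ is directed, and therefore principal.
\end{proof}

\section{Meet-continuous extensions of countable dcpos}\label{sec:embed}
\begin{theorem}\label{thm:embed}
Every countable dcpo $P$ is an upper set of a countable meet-continuous dcpo $M$ with the following properties.
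\begin{enumerate}[\rm (1)]
\item $\Sigma P$ is a subspace of $\Sigma M$. If $M$ is sober, so is $P$.
\item $M$ is well-filtered if and only if $P$ is.
\item $M$ is well-filtered and coherent if and only if $P$ is.
\end{enumerate}
\end{theorem}

\subsection{Construction and directed completeness}
An \emph{approximation forest} for $P$ is a forest $T$ with maps $\lambda,\tau:T\to P$ such that:
\begin{enumerate}[\rm (T1)]
\item if $s\preceq t$, then $\lambda(s)\le\lambda(t)$ and $\tau(s)=\tau(t)$;
\item if $(t^k)$ is strictly increasing, then $\sup_k\lambda(t^k)=\tau(t^0)$;
\item every strictly increasing sequence in $P$ has a subsequence of the form $(\lambda(t^k))$, with $(t^k)$ strictly increasing.
\end{enumerate}

\begin{lemma}
Every countable dcpo has an approximation forest.
\end{lemma}
\begin{proof}
Write $P=\{q_1,q_2,\ldots\}$, with repetitions allowed. Let $T$ consist of the tuples $(q;d_1,\ldots,d_n)$, $n\ge1$, such that $d_1\le\cdots\le d_n\le q$ and
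\[
 d_i\le q_i~\Longrightarrow~q\le q_i\qquad(1\le i\le n).
\]
Order them by prefix, and put $\tau=q$ and $\lambda=d_n$. Condition (T1) is clear. A strictly increasing sequence of tuples determines an infinite sequence $(d_i)$, whose supremum is some $q_j\le q$. The condition at $i=j$ gives $q\le q_j$, proving (T2). For (T3), let $(p^k)$ increase to $q$. For each $i$, either $q\le q_i$ or $p^k\nleq q_i$ for all large $k$. So the $d_i$ can be chosen successively as a subsequence of $(p^k)$.
\end{proof}

Fix an approximation forest, and put $\lambda(p)=p$ for $p\in P$. Let $M=M(P,T)$ consist of the tuples $x=(x_0;x_1,\ldots,x_n)$, $n\ge0$, with \emph{root} $x_0\in P$ and letters $x_i\in T$, that are \emph{admissible}:
\begin{equation}\label{eq:adm}
 \text{for every }i\ge1\text{ there is }j<i\text{ with }\lambda(x_j)\le\tau(x_i).
\end{equation}
Put $x\le(y_0;y_1,\ldots,y_m)$ if there is a matching $0\le i_0<\cdots<i_m\le n$ with
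\[
 \lambda(x_{i_0})\le y_0,\qquad x_{i_j}\preceq y_j\quad(1\le j\le m).
\]
Matchings compose by (T1), and tuples of equal length are compared coordinatewise. So $M$ is a countable poset. Again by (T1), lowering entries of an admissible tuple keeps it admissible. We identify $P$ with the upper set of tuples having no letters.

Standard chains are defined as before, with the root counted as a coordinate, and every directed set contains a cofinal one. In a standard chain $(x^k)$, call a position \emph{transient} if it carries a strictly increasing sequence of letters. The other positions, including that of the root, are \emph{persistent}. Put $\mu_i=\sup_k\lambda(x_i^k)$. By (T2), $\mu_i=\tau(x_i^0)$ when $i$ is transient.

\begin{lemma}\label{lem:Msup}
Let $(x^k)$ be a standard chain in $M$.
\begin{enumerate}[\rm (1)]
\item For each $i\ge1$ there is a persistent $j<i$ with $\mu_j\le\tau(x_i^0)$.
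\item The chain has supremum $x^\infty$, the tuple with root $\mu_0$ whose letters are the constant letters of the chain.
\end{enumerate}
In particular, $M$ is a dcpo.
\end{lemma}
\begin{proof}
(1) One index $j<i$ satisfies~\eqref{eq:adm} for infinitely many $k$, so $\mu_j\le\tau(x_i^0)$. If $j$ is transient, then $\mu_j=\tau(x_j^0)$, and we conclude by induction on $i$.

(2) By (1), $x^\infty$ is admissible, and it is an upper bound of the chain. Let $y$ be any upper bound. One matching $i_0<\cdots<i_m$ witnesses $x^k\le y$ for infinitely many $k$. Then $\mu_{i_0}\le y_0$. The positions $i_1,\ldots,i_m$ are persistent, because a letter has finitely many predecessors. If $i_0$ is transient, (1) lets us replace it by a smaller persistent position $j$ with $\mu_j\le y_0$. The resulting matching shows $x^\infty\le y$.
\end{proof}

\subsection{Meet-continuity}
\begin{lemma}\label{lem:Mmc}
The dcpo $M$ is meet-continuous.
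\end{lemma}
\begin{proof}
Let $(x^k)$ be a standard chain, and fix a matching that witnesses $z\le x^\infty$. It assigns to each persistent position of the chain a \emph{partner} in $z$. The partner $z_{i_0}$ of the root satisfies $\lambda(z_{i_0})\le\mu_0$. We enlarge $z$ to a tuple $e^k$ in two steps.

If the roots $x_0^k$ are constant, the first step does nothing. Otherwise pass to a subsequence so that, by (T3), $x_0^k=\lambda(t^k)$ with $(t^k)$ strictly increasing. Then $\tau(t^k)=\mu_0$. Insert $t^k$ just after $z_{i_0}$, and make it the new partner of the root.

In the second step, copy each maximal run of transient letters of $x^k$, and insert it just after the partner of the persistent position that precedes the run. The copies are the partners of these letters.

Now every entry of $x^k$ has a partner in $e^k$, and the partners occur in the same order as the entries. Each partner has $\lambda$-value below that of its entry, and the partner of a letter is a letter below it. We check~\eqref{eq:adm} for $e^k$. The letters of $z$ keep their witnesses, and $z_{i_0}$ is a witness for $t^k$. For a copied letter, take the partner of its witness in $x^k$. Thus $e^k\in M$, and the partners show that $e^k\le x^k$. Finally, $(e^k)$ is a standard chain whose transient positions are the inserted ones, so its supremum is $z$. Hence $z$ lies in the closure of $\da z\cap\bigcup_k\da x^k$.
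\end{proof}

\subsection{Well-filteredness and coherence}
\begin{proof}[Proof of Theorem~\ref{thm:embed}]
(1) The inclusion of $P$ preserves directed suprema. Conversely, for $U\in\sigma(P)$ let
\[
 \widehat U=\{x\in M:\lambda(x_i)\in U\text{ for all }i\}.
\]
This is an upper set with trace $U$ on $P$. If a standard chain has its supremum in $\widehat U$, then every $\mu_i$ is in $U$ by Lemma~\ref{lem:Msup}(1), so the chain enters $\widehat U$. Thus $\Sigma P$ is a subspace. If $M$ is sober and $A$ is irreducible and closed in $P$, then the closure of $A$ in $M$ is some $\da a$. As $P$ is an upper set, $a\in P$, and so $a\in A$.

Compact saturated subsets of $P$ are compact and saturated in $M$. So well-filteredness and coherence pass from $M$ to $P$, and only the converse implications in (2) and (3) remain.

(2) Let $P$ be well-filtered, and let $A\subseteq M$ be a closed Rudin set for $\mathcal K$. By (A), it suffices to show that $A$ meets $\bigcap\mathcal K$. Let $\pi:M\to\HH(T)$ delete the root. It is monotone, and it preserves directed suprema by the two formulas for them. Consider the lower set
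\[
 C=\{(x,y)\in M\times M:x\le z\text{ and }\pi y\le\pi z\text{ for some }z\in A\}.
\]
Let $(x^k,y^k)$ be an increasing sequence in $C$, with witnesses $z^k$. On a subsequence, all lengths and both matchings are constant. Lower the root of $z^k$ to the $\lambda$-value of its matched entry in $x^k$. Lower each letter of $z^k$ to the larger of its two matched letters, which are comparable because $T$ is a forest. The new tuples are still witnesses, and they increase. Their supremum lies in $A$ and is a witness for $\sup_k(x^k,y^k)$. Hence $C$ is closed, and Lemma~\ref{lem:diag} gives $A\times A\subseteq C$.

If $x$ is maximal in $A$, it follows that $\pi y\le\pi x$ for all $y\in A$. So all maximal elements of $A$ have the same word $w$ of letters. Put $A_0=\{p\in P:(p;w)\in A\}$, a closed subset of $P$. For closed $B\subseteq A_0$, put
\[
 B^\flat=\da\{(p;w):p\in B\}.
\]
Then $A_0^\flat=A$, since every point of $A$ lies below a maximal one. Each $B^\flat$ is closed: given an increasing sequence in it, fix the matchings and lower the roots as above.

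For $K\in\mathcal K$, the set $K_0=\{p\in A_0:(p;w)\in K\}$ is nonempty. We show that it is compact. Let $\mathcal B$ be a filtered family of closed subsets of $A_0$ that meet $K_0$. Compactness of $K$ gives $x\in K\cap\bigcap_{B\in\mathcal B}B^\flat$. The set of those $p\in A_0$ that have the form $\lambda(x_i)$ and satisfy $x\le(p;w)$ is finite and contained in $K_0$. It meets every $B\in\mathcal B$, and therefore meets $\bigcap\mathcal B$. This proves compactness.

The sets $\ua K_0$, $K\in\mathcal K$, form a filtered family of compact saturated subsets of $P$ meeting $A_0$. So some $p\in A_0$ lies in all of them, and then $(p;w)\in A\cap\bigcap\mathcal K$.

(3) Let $P$ be well-filtered and coherent, and let $x,y\in M$. For a word $c$, the set $P_c$ of roots $p$ for which $(p;c)$ is admissible is closed, and $p\mapsto(p;c)$ is continuous on it. Consider lists of positions $i_0<\cdots<i_m$ in $x$ and $j_0<\cdots<j_m$ in $y$ such that $x_{i_l}$ and $y_{j_l}$ are comparable for $l\ge1$. Let $c_l$ be the larger of the two letters. The set
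\[
 \{(p;c):p\in P_c,\ p\ge\lambda(x_{i_0}),\ p\ge\lambda(y_{j_0})\}
\]
is compact and consists of common upper bounds of $x$ and $y$. There are finitely many such sets, and every common upper bound lies above a member of one of them. So $\ua x\cap\ua y$ is compact, and (2) and (B) give coherence.
\end{proof}

\subsection{Two examples}
\begin{corollary}\label{cor:ML}
There is a countable meet-continuous dcpo $M_L$ that is coherent and well-filtered, is not sober, and violates the square equality.
\end{corollary}
\begin{proof}
Miao, Xi, Li and Zhao~\cite{MXLZ} constructed a countable non-sober complete lattice $L$. Complete lattices are well-filtered~\cite{XL}, and hence coherent by (B). Apply Theorem~\ref{thm:embed} to $L$. The square equality fails by Lemma~\ref{lem:ub}.
\end{proof}

Johnstone's dcpo~\cite{Joh} is $\JJ=\N\times(\N\cup\{\infty\})$. Here $(m,n)\le(m',n')$ if either $m=m'$ and $n\le n'$, or $n'=\infty$ and $n\le m'$. We call $m$ the \emph{column} of $(m,n)$. The set $X$ of maximal points carries the cofinite topology, so $\JJ$ is not well-filtered. An approximation forest is given by $T=\N\times\N$ with the induced order, the inclusion $\lambda$, and $\tau(m,n)=(m,\infty)$. Let $M_\JJ=M(\JJ,T)$.

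\begin{proposition}\label{prop:MJ}
The countable meet-continuous dcpo $M_\JJ$ is coherent but not well-filtered. It has countably many ideals, so all its finite powers satisfy the product equality.
\end{proposition}
\begin{proof}
Theorem~\ref{thm:embed}(2) shows that $M_\JJ$ is not well-filtered. A strictly increasing sequence in $\JJ$ or $T$ stays in one column. So the ideal generated by a standard chain is determined by the constant entries and the columns of the other entries. Hence there are countably many ideals, and (C) applies.

Let $F_N$ be the set of tuples with at most $N$ letters, all of whose entries lie in columns $0,\ldots,N$. We claim that $F_N\cup X$ is an upper set. Let $x\in F_N$ and $x\le z$. Then $z$ has at most $N$ letters, all in columns $0,\ldots,N$. If $z_0\notin X$, then $z_0$ lies in the column of its matched entry. If $z_0\in X$ and $z$ has a letter, then~\eqref{eq:adm} gives $z_0=\tau(z_1)$. In the remaining case $z\in X$. This proves the claim.

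Every subset of $X$ is compact. By Dickson's lemma, every subset of $F_N$ lies above finitely many of its own members, and so is compact. Conversely, if $K$ is contained in no $F_N\cup X$, choose $x^N\in K\setminus(F_N\cup X)$. By the claim, no element lies below infinitely many $x^N$. By Lemma~\ref{lem:cluster}, this sequence has no cluster point, so $K$ is not compact. Thus the compact sets are exactly the subsets of the sets $F_N\cup X$, and coherence follows.
\end{proof}

\section{Local meets and Scott sobriety}\label{sec:local}
A dcpo has \emph{local meets} if any two elements with a common upper bound have a meet. Equivalently, each principal ideal is a semilattice. An \emph{$L$-dcpo} is a dcpo all of whose principal ideals are complete lattices, so $L$-dcpos have local meets.

\subsection{Existence of infima}
In this subsection $P$ is a meet-continuous dcpo with local meets.

\begin{lemma}\label{lem:inf}
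For every $S\subseteq P$, the set $G_S=\{x\in P:\inf(\{x\}\cup S)\text{ exists}\}$ is Scott closed. Consequently, a closed set with a dense diagonal has binary meets.
\end{lemma}
\begin{proof}
Write $g(x)=\inf(\{x\}\cup S)$. If $x'\le x\in G_S$, then $x'\wedge g(x)$ exists and equals $g(x')$. Let $D\subseteq G_S$ be directed, and put $b=\sup g(D)$, a lower bound of $\{\sup D\}\cup S$. If $z$ is another lower bound, then $\da z\cap\da D\subseteq\da b$, so $z\le b$ by meet-continuity. Hence $\sup D\in G_S$.

Taking $S$ to be a singleton shows that the set of pairs having a meet has closed sections. It is therefore Scott closed, and it contains the diagonal.
\end{proof}

\begin{lemma}\label{lem:liminf}
Let $A\subseteq P$ be closed and have binary meets, and let $(m_n)$ be a sequence in $A$. Suppose that the set $E$ of elements lying below all but finitely many terms is dense in $A$. Then $A$ is a principal ideal.
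\end{lemma}
\begin{proof}
Fix $j$, and put $S=\{m_n:n\ge j\}$. For $e\in E$, the infimum of $\{e\}\cup S$ is a finite meet in $A$. So $E\subseteq G_S$, and Lemma~\ref{lem:inf} gives $A\subseteq G_S$. In particular $m_j\in G_S$, which means that $b_j=\inf_{n\ge j}m_n$ exists. The $b_j$ increase and lie in $A$. Their supremum $b\in A$ bounds $E$, so $A=\da b$.
\end{proof}

\subsection{Countable dcpos with local meets}
\begin{lemma}\label{lem:stab}
Let $P$ be a countable meet-continuous dcpo with local meets. Suppose that $(a_n)$ increases to $x$ and that $a_n\le s_n\le x$. Then the sequence $s_0\wedge\cdots\wedge s_n$ is eventually constant.
\end{lemma}
\begin{proof}
Suppose not. Consider the order intervals $[y\wedge a_k,y]$, where $y$ is a meet of finitely many $s_n$. Given one of them, there is $n\ge k$ with $y\nleq s_n$, since otherwise the sequence would stabilize. By meet-continuity, $y\wedge a_l\nleq s_n$ for some $l\ge k$. Then
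\[
 [y\wedge s_n\wedge a_k,\ y\wedge s_n]\qquad\text{and}\qquad[y\wedge a_l,\ y]
\]
are disjoint intervals of the same kind. Both lie in the given interval, because $a_k\le s_n$. We can therefore choose a decreasing sequence of such intervals in which the $i$th omits the $i$th element of $P$. But the supremum of the left endpoints belongs to all of them, a contradiction.
\end{proof}

\begin{theorem}\label{thm:countable}
A countable meet-continuous dcpo $P$ with local meets has a countable test family and is well-filtered. In particular, finite products of such dcpos satisfy the product equality.
\end{theorem}
\begin{proof}
Call a triple $(a,z,x)$ \emph{active} if $z\le x$ and there is an increasing sequence $(d_k)$ with
\[
 a\le d_0,\qquad\sup_kd_k=x,\qquad z\nleq d_k\text{ for all }k.
\]
For each active triple choose one such sequence, and record the chain $(z\wedge d_k)$, whose supremum is $z$. We show that these countably many chains form a test family.

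Let $U$ be an upper set that meets each recorded chain with supremum in $U$. Suppose that $(a_n)$ increases to $x\in U$ and has no term in $U$. Put $z_0=x$. Given $z_n\in U\cap\da x$, the triple $(a_n,z_n,x)$ is active, as the sequence $(a_k)_{k\ge n}$ shows. Its chosen sequence thus has a term $s_n$ with
\[
 z_{n+1}:=z_n\wedge s_n\in U,\qquad a_n\le s_n\le x,\qquad z_n\nleq s_n.
\]
The sequence $(z_n)$ is strictly decreasing, contrary to Lemma~\ref{lem:stab}. So $U$ is open. The product equalities follow from (C).

Now suppose that a closed set $A'$ meets each member of a filtered family of compact saturated sets, but not their intersection. As $A'$ is countable, the family contains a decreasing sequence $(K_n)$ whose intersection misses $A'$. Let $A\subseteq A'$ be a closed Rudin set for this sequence. It has binary meets by Lemmas~\ref{lem:diag} and~\ref{lem:inf}.

Choose $m_n\in A\cap K_n$. By a diagonal argument, pass to a subsequence such that each element of $P$ lying below infinitely many terms lies below all but finitely many. Let $E\subseteq A$ be the set of these elements. Each $K_n$ contains a tail of the sequence, hence a cluster point. By Lemma~\ref{lem:cluster}, $\cl E$ meets every $K_n$, so $\cl E=A$ by minimality. Lemma~\ref{lem:liminf} gives $A=\da b$. Then $b\in A'\cap\bigcap_nK_n$, a contradiction.
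\end{proof}

\subsection{Core-compactness and Jia's question}
\begin{theorem}\label{thm:cc}
Every core-compact meet-continuous dcpo with local meets is sober. In particular, every core-compact meet-continuous semilattice is sober.
\end{theorem}
\begin{proof}
Let $A$ be irreducible and closed. By (D) and Lemmas~\ref{lem:diag} and~\ref{lem:inf}, it has binary meets. It is also core-compact and meet-continuous, so we may work in the dcpo $A$. Any two nonempty open subsets of $A$ intersect, and we must find a greatest element.

Binary meet is Scott continuous on $A\times A$, hence jointly continuous by (D). So for each nonempty open $U$ there is a nonempty open $V\ll U$ such that $x\wedge y\in U$ for all $x,y\in V$. Call a sequence $(U_n)$ of nonempty open sets \emph{normal} if each $U_{n+1}$ is related in this way to $U_n$.

Fix a normal sequence, and let $\mathcal F$ be the filter of open sets containing some $U_n$. If $O_1,O_2\notin\mathcal F$, then $O_1\cup O_2\notin\mathcal F$. Indeed, for any $n$ choose $x_i\in U_{n+1}\setminus O_i$; then $x_1\wedge x_2\in U_n\setminus(O_1\cup O_2)$. So the open sets outside $\mathcal F$ form a directed family. Its union is outside $\mathcal F$ as well, because $U_{n+1}\ll U_n$. The complement $B$ of this union is closed, and an open set meets $B$ exactly when it belongs to $\mathcal F$.

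Choose $m_n\in U_n\cap B$. Every subsequence converges to every point of $B$. By Lemma~\ref{lem:cluster}, for each $k$ and each infinite $S\subseteq\N$, some element of $U_k$ lies below $m_n$ for infinitely many $n\in S$. We can thus choose infinite sets $S_0\supseteq S_1\supseteq\cdots$ and points $e_k\in U_k\cap B$ with $e_k\le m_n$ for all $n\in S_k$. Take $n_0<n_1<\cdots$ with $n_k\in S_k$. Each $e_k$ lies below all but finitely many terms of $(m_{n_j})$, and the $e_k$ are dense in $B$. Lemma~\ref{lem:liminf} gives $B=\da b$. Hence $(U_n)$ is a neighbourhood base at a point $b$.

Let $D$ be the set of points arising in this way from normal sequences. Every nonempty open set begins a normal sequence, and so meets $D$. Let $b,b'\in D$ arise from $(U_n)$ and $(U_n')$. Since nonempty open sets intersect, we can construct a normal sequence with $U_n''\subseteq U_n\cap U_n'$. Its point lies in every neighbourhood of $b$ and of $b'$, and hence above both. So $D$ is directed. Its supremum belongs to every nonempty open set, and is therefore the greatest element of $A$.
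\end{proof}

\subsection{Well-filteredness of $L$-dcpos}
\begin{theorem}\label{thm:L}
In a meet-continuous $L$-dcpo, every closed set with a dense diagonal is a principal ideal. In particular, every meet-continuous $L$-dcpo is well-filtered.
\end{theorem}
\begin{proof}
Write $\vee_u$ for the join in $\da u$. If $x,y\le u'\le u$, then $x\vee_{u'}y=x\vee_uy$. Hence the symmetric relation
\[
 C=\{(u,v):x\vee_uy=x\vee_vy\text{ for all }x,y\in\da u\cap\da v\}
\]
is a lower set. It contains the diagonal. Let $D$ be directed with supremum $u$, and suppose $(d,v)\in C$ for all $d\in D$. For $x,y\in\da u\cap\da v$, put $x_d=x\wedge d$ and $y_d=y\wedge d$. These elements lie below $d$ and $v$, and they increase to $x$ and $y$. Therefore
\[
 x\vee_uy=\sup_d(x_d\vee_uy_d)=\sup_d(x_d\vee_dy_d)=\sup_d(x_d\vee_vy_d)=x\vee_vy.
\]
So $C$ is Scott closed.

Let $A$ have a dense diagonal. Then $A\times A\subseteq C$, so every pair in $\mathrm{UB}_A$ has a least upper bound in $A$. For a directed subset of $\mathrm{UB}_A$ these bounds are directed, and their supremum in $A$ bounds both limiting coordinates. Thus $\mathrm{UB}_A$ is Scott closed, and $A$ is principal by Lemma~\ref{lem:ub}. The last assertion follows from Lemma~\ref{lem:diag} and (A).
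\end{proof}

By Lemma~\ref{lem:diag}, this contains the conditional sobriety theorem~\cite[Theorem~5.2]{XJ}. Meet-continuity cannot be omitted, since $\JJ$ with a bottom adjoined is an $L$-dcpo that is not well-filtered.

\subsection{Two semilattices}
The first example shows that well-filteredness cannot be improved to sobriety in Theorem~\ref{thm:countable}. It is a variant of the dcpo $\RR$ of~\cite{XJ}.

\begin{proposition}\label{prop:S}
There is a countable meet-continuous semilattice $\mathcal S$ that is not sober.
\end{proposition}
\begin{proof}
Let $R_i(k)=\{(i,j):j\ge k\}$ be a \emph{tail} of row $i$ in $\N^2$. Let $\mathcal S$ consist of the nonempty sets that occupy finitely many rows, are finite in their lowest occupied row, and are tails in all other occupied rows. Order this countable family by reverse inclusion. The meet of two members is obtained from their union by enlarging each occupied row, other than the lowest, to the least tail containing it.

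Let $(S_k)$ be increasing in $\mathcal S$. After finitely many terms, the lowest row and its trace are constant. In every other row the traces stabilize or have empty intersection. So $\bigcap_kS_k$ belongs to $\mathcal S$ and is the supremum. If $Z\in\mathcal S$ contains it, then $Z\cup S_k\in\mathcal S$ for large $k$, and these common lower bounds of $Z$ and $S_k$ increase to $Z$. So $\mathcal S$ is a meet-continuous dcpo.

A nonempty open set contains a singleton $\{(n,m)\}$. For each $i>n$ it then contains some $\{(n,m)\}\cup R_i(k)$, and hence $\{(i,j)\}$ for all large $j$. Thus $\mathcal S$ is irreducible. It has no greatest element.
\end{proof}

The second example shows that well-filteredness in Theorem~\ref{thm:countable} needs countability, and that local meets do not suffice in Theorem~\ref{thm:L}.

\begin{proposition}\label{prop:Q}
There is a meet-continuous semilattice that is not well-filtered.
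\end{proposition}
\begin{proof}
Let $\Gamma$ be the set of all $\gamma=(j_\gamma,(S_{\gamma,k})_{k\in\N})$, where $j_\gamma\in\N$ and the $S_{\gamma,k}$ are pairwise disjoint infinite subsets of $\N$. For $g:\Gamma\to\N\cup\{\infty\}$, let $\supp g=\{\gamma:g(\gamma)<\infty\}$. In the frame $(\mathcal P(\N),\supseteq)\times(\N\cup\{\infty\})^\Gamma$, let $Q$ consist of the pairs $(Y,g)$ such that:
\begin{enumerate}[\rm (a)]
\item $Y\ne\emptyset$, the set $\supp g$ is finite, and $j_\gamma\in Y$ for all $\gamma\in\supp g$;
\item $Y$ is covered by a finite set together with finitely many sets $S_{\gamma,k}$ with $g(\gamma)\le k$.
\end{enumerate}
Clearly $Q$ is closed under binary meets. Let $(Y_i,g_i)$ be a directed family in $Q$, with supremum $(Y,g)$ in the frame. Passing to a cofinal subfamily, assume that all $g_i$ have the same support $F$ and agree with $g$ on $\supp g$. If $F=\emptyset$, the $Y_i$ are finite and the family has a greatest member. Otherwise (a) holds for $(Y,g)$.

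To check (b), put $F'=F\setminus\supp g$. Choose successively $|F'|+1$ members of the family, each with a cover as in (b). Do this so that, at every $\gamma\in F'$, each new $g_i$ exceeds all indices $k$ used in the earlier covers. No point lies in a set $S_{\gamma,k}$ with $\gamma\in F'$ from each of the covers, since two of these sets would have the same $\gamma$ and different $k$. So the remaining sets of the covers witness (b) for $(Y,g)$. Thus $Q$ is closed under directed suprema, and it is a meet-continuous semilattice.

The points $m_n=(\{n\},\infty)$ are maximal in $Q$. Let $U$ be an open set containing $m_j$, and let $S\subseteq\N$ be infinite. Choose $\gamma$ with $j_\gamma=j$ and all $S_{\gamma,k}\subseteq S$. Let $h_k$ take the value $k$ at $\gamma$ and $\infty$ elsewhere. The pairs $(\{j\},h_k)$ increase to $m_j$, so one of them lies in $U$. For this $k$, the pairs
\[
 \bigl(\{j\}\cup\{n\in S_{\gamma,k}:n\ge l\},\ h_k\bigr),\qquad l\in\N,
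\]
increase to $(\{j\},h_k)$, so one of them lies in $U$ too. Hence $m_n\in U$ for some $n\in S$. As $S$ was arbitrary, $U$ contains all but finitely many $m_n$. The sets $\{m_n:n\ge l\}$ are therefore compact and saturated. They are nonempty and decreasing, with empty intersection.
\end{proof}

\section{Consequences and open questions}\label{sec:final}
\begin{theorem}\label{thm:class}
Consider sobriety, well-filteredness, coherence and the square equality.
\begin{enumerate}[\rm (1)]
\item A combination of these properties and their negations occurs in a countable meet-continuous dcpo if and only if it respects two rules: sobriety implies well-filteredness, and the last three properties together imply sobriety. There are eleven such combinations.
\item Exactly three combinations occur in countable meet-continuous semilattices. Well-filteredness and the square equality always hold, and the only further restriction is that coherence implies sobriety.
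\end{enumerate}
\end{theorem}
\begin{proof}
The restrictions follow from~\cite[Theorem~II-1.21]{GHK}, Lemma~\ref{lem:ub} and Theorem~\ref{thm:countable}. Let $\mathbf 1$ be the one-point dcpo. Let $B$ be the semilattice
\[
 \bot<a,b<\cdots<c_2<c_1<c_0,
\]
with $a$ and $b$ incomparable. All its ideals are principal, so it is algebraic, meet-continuous and sober, and it satisfies the square equality. It is not coherent, since $\ua a\cap\ua b$ is not compact. The semilattice $\mathcal S$ is well-filtered and satisfies the square equality by Theorem~\ref{thm:countable}; it is not coherent by Lemma~\ref{lem:ub}. So $\mathbf 1$, $B$ and $\mathcal S$ prove (2).

The examples for (1) are as follows, where $+$ denotes disjoint union.
\begin{center}
\begin{tabular}{@{}lcccc@{}}
\toprule
 & \multicolumn{2}{c}{Square equality holds} & \multicolumn{2}{c}{Square equality fails}\\
 & Coherent & Not coherent & Coherent & Not coherent\\
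\midrule
Sober & $\mathbf 1$ & $B$ & $\HH$ & $\HH+B$\\
Well-filtered, not sober & none & $\mathcal S$ & $M_L$ & $M_L+B$\\
Not well-filtered & $M_\JJ$ & $M_\JJ+B$ & $M_\JJ+\HH$ & $M_\JJ+\HH+B$\\
\bottomrule
\end{tabular}
\end{center}
The entries $\HH$, $M_L$ and $M_\JJ$ are Theorem~\ref{thm:H}, Corollary~\ref{cor:ML} and Proposition~\ref{prop:MJ}. The Scott space of a finite disjoint union is the topological sum. The union is meet-continuous, sober, well-filtered or coherent exactly when each summand is, and it violates the square equality if a summand does. Finally, $M_\JJ+B$ has countably many ideals, so it satisfies the square equality by (C).
\end{proof}

Two questions remain. First, Theorem~\ref{thm:embed} reflects sobriety, but we have not shown that it preserves it. Is every countable sober dcpo a saturated subspace of a countable sober meet-continuous dcpo? Second, Theorem~\ref{thm:countable} gives only a sufficient condition for the square equality. Is there an order-theoretic characterization of this equality among countable meet-continuous dcpos?

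\end{document}
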